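\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheoremstyle{paper}{6pt}{6pt}{\normalfont}{}{\bfseries}{.}{.5em}{}
\theoremstyle{paper}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sq}{\mathbin{\square}}
\title{\large\bfseries A Short Proof of Reconstruction from Two-Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo and Hu that a finite simple graph
of order at least three is determined by its two-token graph. For connected
graphs there are two cases. If a token isomorphism or its inverse sends two
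incident edges to disjoint pairs, we read off an isomorphism of the roots
directly. Otherwise the roots have order four or have isomorphic line graphs.
Both cases are settled by inspecting common neighbours, and the only external
result used is Whitney's theorem on line graphs.
\end{abstract}

\section{Introduction}
We work with finite simple graphs and abbreviate $\{x,y\}$ to $xy$. The
vertices of the \emph{two-token graph} $F_2(G)$, called
\emph{configurations}, are the unordered pairs of distinct vertices of $G$.
Its edges join $sx$ to $sy$ whenever $s,x,y$ are distinct and $xy\in E(G)$.
Thus each edge of $G$ is itself a configuration. The graph $G$ is a
\emph{root} of $F_2(G)$.

Alavi, Behzad, Erd\H{o}s and Lick \cite{double} studied $F_2(G)$ under the
name \emph{double vertex graph}. Jacob, Goddard and Laskar \cite{jgl} asked
whether it determines $G$, and showed that it does for cubic graphs and for
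regular graphs without 4-cycles. Fabila-Monroy et al.\ \cite{tokens}
conjectured the corresponding statement for any number of tokens. That
conjecture holds for connected graphs without an induced $C_4$ or diamond
\cite{free}, and for almost all graphs \cite{almost}. Luo and Hu
\cite[Theorem~1.1]{luohu} recently answered the two-token question in full.

\begin{theorem}[Reconstruction]\label{thm:main}
Let $G$ and $H$ be graphs with at least three vertices. If
$F_2(G)\cong F_2(H)$, then $G\cong H$.
\end{theorem}

One obstacle is that an isomorphism of token graphs need not come from an
isomorphism of roots. Vertices $v,w$ are \emph{twins} if
$N(v)\setminus\{w\}=N(w)\setminus\{v\}$, and twins that form a cut give rise
to extra automorphisms, which switch a token between them \cite{twincuts}.
For connected roots of order at least five, the proof in \cite{luohu} first
shows that every token isomorphism preserves the edge set. It then detects
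twins through a fourth moment of the adjacency operator, shows that they form
cuts, and composes with commuting switches until a line-graph isomorphism
appears. Disconnected roots need a further argument that $F_2(G)$ is
Cartesian-prime when $G$ is connected. Luo and Hu also use their normalization
to classify the automorphisms of $F_2(G)$; our subject is
Theorem~\ref{thm:main} alone.

We examine incidence before asking whether edges are preserved. If incident
edges always correspond to intersecting pairs, then edge preservation can be
checked in the vicinity of one edge, without propagation through the graph
(Proposition~\ref{prop:edges}). If they do not, a single failure already
yields an isomorphism of the roots (Proposition~\ref{prop:twins}). No
operators, cuts or switches are needed, and the same two propositions give
Cartesian primality. We quote only the following result, in which $L(G)$
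denotes the line graph.

\begin{theorem}[Whitney \cite{whitney}]\label{thm:whitney}
If $G,H$ are connected and $L(G)\cong L(H)$, then either $G\cong H$ or the two
graphs are $K_3$ and $K_{1,3}$.
\end{theorem}

Several ingredients come from earlier work. The use of common neighbours goes
back to \cite{jgl}. From \cite{luohu} we take the idea of following the pairs
$ui,vi$ along an edge $uv$, the appeal to Whitney's theorem, and the count of
components at the end of Section~\ref{sec:completion}. The
pattern~\eqref{eq:six}, and the fact that it forces twins, appear in
\cite[Section~5]{luohu} and, for any number of tokens, in the work of
Fabila-Monroy, G\'omez-Galicia and Trujillo-Negrete
\cite[Theorem~1]{untwisting}. Both papers go on to remove the pattern by
switches. We obtain the twins by inspecting one configuration, and then use
the pattern to finish the proof.

\section{Common neighbours and components}
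We write $\sim$ for adjacency, both in a root and in its token graph. The two
lemmas below are standard; compare \cite[Lemma~5]{untwisting} and
\cite{tokens}.

\begin{lemma}\label{lem:cn}
In a two-token graph the following hold.
\begin{enumerate}
\item[(a)] For distinct $s,x,y$, the common neighbours of $sx,sy$ are the
configurations $st$ with $t\in N(x)\cap N(y)$ and $t\ne s$, together with $xy$
if $s\in N(x)\cap N(y)$. Their number is $|N(x)\cap N(y)|$.
\item[(b)] For distinct $a,b,c,d$, each perfect matching of the root between
$ab$ and $cd$ supplies two common neighbours of $ab,cd$: the matching
$\{ac,bd\}$ supplies $ad,bc$, and the matching $\{ad,bc\}$ supplies $ac,bd$.
There are no others.
\end{enumerate}
\end{lemma}
\begin{proof}
A common neighbour meets each of the two configurations in exactly one vertex.
In (a) it is therefore some $st$ or $xy$, and in (b) it is one of
$ac,ad,bc,bd$. The stated conditions are the definition of adjacency.
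\end{proof}

\begin{lemma}\label{lem:components}
The components of $F_2(G)$ are the graphs $F_2(C)$, one for each component $C$
of $G$ with at least two vertices, and the Cartesian products $C\sq D$, one
for each pair of distinct components of $G$.
\end{lemma}
\begin{proof}
A token never leaves its component. The configurations with one token in each
of $C,D$ induce the connected graph $C\sq D$. To see that $F_2(C)$ is
connected, it suffices to join $sx$ to $sy$. Move the token at $x$ along a
path to $y$. If this path passes through $s$, instead move the token at $s$ to
$y$ and then the token at $x$ to $s$.
\end{proof}

The following setting is fixed in Sections~\ref{sec:edges}
and~\ref{sec:twins}. Let $G,H$ be graphs without isolated vertices, and let
$F$ be identified with a component of $F_2(G)$ and with a component of
$F_2(H)$. Each vertex of $F$ then has a \emph{$G$-label} and an
\emph{$H$-label}. Vertices of $G$ are written in lower case and those of $H$
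in upper case, so $uv=AB$ says that one vertex of $F$ has these two labels.

Let $E_G$ be the set of vertices of $F$ whose $G$-label is an edge of $G$. If
$E_G\ne\varnothing$, then $F=F_2(G_0)$ for a component $G_0$ of $G$, by
Lemma~\ref{lem:components}. Define $E_H$ and $H_0$ likewise.

\begin{definition}
The labellings are \emph{compatible} if any two members of $E_G$ with
intersecting $G$-labels have intersecting $H$-labels, and the same holds with
$G$ and $H$ exchanged.
\end{definition}

\section{Recognition of edges under compatibility}\label{sec:edges}

\begin{proposition}\label{prop:edges}
If the labellings are compatible and $E_G\ne E_H$, then $F$ has six vertices
and both $E_G$ and $E_H$ are nonempty.
\end{proposition}
\begin{proof}
By symmetry, suppose that $uv=AB$ with $u\sim v$ and $A\not\sim B$. Then
\begin{equation}\label{eq:apart}
 AS\not\sim BT\qquad\text{for all }S,T\notin\{A,B\}.
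\end{equation}
Put $I=N(v)\setminus\{u\}$ and $J=N(u)\setminus\{v\}$. The neighbours of $uv$
are the configurations $ui$ with $i\in I$ and $vj$ with $j\in J$.

For $i\in I\cup J$, each of $ui,vi$ is a neighbour of $uv$ or an edge of $G$
incident with $uv$. In either case its $H$-label contains exactly one of
$A,B$. Since $ui\sim vi$, \eqref{eq:apart} shows that both labels contain the
same one, which we call the \emph{type} of $i$. Adjacent vertices
$i,j\in I\cup J$ have the same type, since $ui\sim uj$.

\emph{Case 1: $A$ and $B$ have a common neighbour $T$.}
The configurations $AT,BT$ are neighbours of $uv$, and their $G$-labels
intersect by compatibility. They are not adjacent, so these labels are not of
the form $ui,vi$. After exchanging $u,v$ if necessary, $AT=ui$ and $BT=uj$
with $i,j\in I$. Types and compatibility give $vi=AC$ and $vj=BC$ for some
$C$, and $C\sim T$ because $vi\sim ui$.

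The edge $CT$ lies in $F$, being adjacent to both $AC=vi$ and $BC=vj$. By
compatibility its $G$-label meets $ui$ and $uj$, so it is $ij$ or contains
$u$. The only common neighbour of $vi,vj$ containing $u$ is $uv=AB$. Hence
$CT=ij$, and
\begin{equation}\label{eq:claw}
 \{vu,vi,vj\}=\{AB,AC,BC\},\qquad \{ui,uj,ij\}=\{TA,TB,TC\}.
\end{equation}
A pair meeting each of $AB,AC,BC$ is one of these three. Compatibility
therefore gives $N(v)=\{u,i,j\}$, and likewise $N(T)=\{A,B,C\}$.

Let $g$ edges of $G$ leave $\{v,u,i,j\}$, and let $h$ edges of $H$ leave
$\{T,A,B,C\}$. None of them meets $v$ or $T$. For each triple in
\eqref{eq:claw}, count the edges of $F$ from that triple to vertices outside
both triples. The first count gives $g=2h$, and the second gives $2g=h$. Thus
$g=0$, so $G_0$ has order four and $F$ has six vertices. Also $uv\in E_G$ and
$AT\in E_H$.

\emph{Case 2: $A$ and $B$ have no common neighbour.}
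If $i,i'\in I$ had types $A,B$, compatibility would give $vi=AC$ and $vi'=BC$
for some $C$. Their common neighbour $ii'$ would contradict
Lemma~\ref{lem:cn}(a). So the type is constant on $I$, and likewise on $J$.
Both types occur, since neither $A$ nor $B$ is isolated. After exchanging
$u,v$ if necessary,
\[
 \{ui:i\in I\}=\{AS:S\sim B\},\qquad \{vj:j\in J\}=\{BT:T\sim A\},
\]
and $I,J$ are disjoint, with no edge between them.

Take any $ui=AS$ and $vj=BT$ from these sets; then $S\ne T$. By
Lemma~\ref{lem:cn}(b), their common neighbours are $uv$ and $ij$. Since $AB$
and $ST$ are common neighbours, $ij=ST$. Write $vi=AC$, where $C\sim S$
because $vi\sim ui$. The only common neighbour of $v,j$ is $u$, so by
Lemma~\ref{lem:cn}(a) the only common neighbour of $vi=AC$ and $ij=ST$ is
$ui=AS$. If $C\ne T$, then $CT$ would be a second one. Therefore
\[
 vi=AT\qquad\text{and}\qquad S\sim T.
\]
As $i\in I$ and $T\in N(A)$ were chosen independently, $I=\{i\}$ and
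$N(A)=\{T\}$. Symmetrically, $J=\{j\}$ and $N(B)=\{S\}$. In particular,
Case~2 forces $A$ and $B$ to have degree one.

Now $ST=ij$ belongs to $E_H\setminus E_G$, so we may apply the whole argument
to it with $G,H$ exchanged. If it falls under Case~1, we are done. Otherwise
$i$ and $j$ have degree one. Then $G_0$ is the path $j,u,v,i$, and again $F$
has six vertices.
\end{proof}

Both exceptions occur. For a root of order four, taking complements of pairs
is an automorphism of the token graph. It realizes Case~1 for $K_{1,3}$ and
Case~2 for $P_4$.

\section{Incompatibility and twin pairs}\label{sec:twins}

\begin{proposition}\label{prop:twins}
If the labellings are not compatible, then $E_G$ and $E_H$ are nonempty and
$G_0\cong H_0$.
\end{proposition}
\begin{proof}
By symmetry, suppose that $vx,vy\in E_G$ have disjoint $H$-labels. Let $K$ be
the four-element union of these labels. Call a configuration \emph{central} if
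its $H$-label is contained in $K$.

\emph{Step 1: identify the six central configurations.}
The configuration $xy$ is a common neighbour of $vx,vy$. By
Lemma~\ref{lem:cn}(b) in $H$, it is central, and its complement in $K$ is
another common neighbour. By Lemma~\ref{lem:cn}(a) in $G$, this complement is
$vw$ for some $w\ne v$ adjacent to both $x$ and $y$. Now $xy,vw$ have the four
common neighbours $vx,vy,wx,wy$. By Lemma~\ref{lem:cn}(b) in $H$, these are
the other four central configurations, and all four belong to $E_H$. Since
$vx,vy$ are complementary in $K$, so are $wx,wy$. We can thus write
$K=\{V,W,X,Y\}$ with
\begin{equation}\label{eq:six}
 vx=VX,\quad wx=WX,\quad vy=WY,\quad wy=VY,\qquad \{vw,xy\}=\{VW,XY\}.
\end{equation}
The first four configurations lie in $E_G\cap E_H$. This situation is
unchanged if we exchange $G,v,w,x,y$ with $H,V,W,X,Y$, or if we exchange $v,V$
with $w,W$.

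Reading the adjacency of $vx,wx$ in both labellings gives
\begin{equation}\label{eq:chord}
 v\sim w\quad\Longleftrightarrow\quad V\sim W.
\end{equation}
Also $X\not\sim Y$, because $VX,VY$ have disjoint $G$-labels. Hence $VX,WY$
have exactly two common neighbours, and Lemma~\ref{lem:cn}(a) gives
$N(x)\cap N(y)=\{v,w\}$.

\emph{Step 2: the vertices $v,w$ are twins, and so are $V,W$.}
By the symmetries, it suffices to exclude a vertex $t\ne w$ with $t\sim v$ and
$t\not\sim w$. For such a vertex, $t\notin\{x,y\}$ and $tv$ is not central. It
has the common neighbour $tx$ with $vx$, and $ty$ with $vy$. It is adjacent to
none of the other central configurations $wx,wy,vw,xy$.

Suppose that $tv=PT$ with $P\in K$ and $T\notin K$. One of $VX,WY$ avoids $P$,
and by Lemma~\ref{lem:cn}(b) it contains a neighbour $Q$ of $T$. Then $tv$ is
adjacent to the central configuration $PQ$, which is neither $VX$ nor $WY$.
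This is a contradiction.

So $tv=TT'$ with $T,T'\notin K$. Then $tv$ is adjacent to neither $vx$ nor
$vy$, and therefore $t$ is adjacent to none of $w,x,y$. By
Lemma~\ref{lem:cn}(b) in $G$, the configuration $tv$ has no common neighbour
with $wx$ or with $xy$. In $H$, however, $TT'$ is matched to both $VX$ and
$WY$; say $T\sim V$ and $T'\sim X$. If $T\sim W$, then $TT'$ is matched to
$WX=wx$. Otherwise $T\sim Y$ and $T'\sim W$, so $TT'$ is matched to both $VW$
and $XY$, one of which is $xy$. Either way Lemma~\ref{lem:cn}(b) supplies a
forbidden common neighbour.

\emph{Step 3: match the remaining vertices.}
For $t$ in $G_0-\{v,w\}$ and $T$ in $H_0-\{V,W\}$, put
\[
 r(t)=\{vt,wt\},\qquad R(T)=\{VT,WT\}.
\]
We claim that each $r(t)$ equals some $R(T)$, with $t\sim v$ if and only if
$T\sim V$. We use induction on the distance from $t$ to $\{v,w\}$.

At distance one, $t$ is adjacent to both $v$ and $w$. By \eqref{eq:six} we may
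assume $t\ne x,y$. Then $xt$ is a noncentral common neighbour of $VX,WX$, so
$xt=XT$ with $T\notin K$ and $T\sim V$. In the same way $yt=YT'$ with
$T'\notin K$. The common neighbours of $xt,yt$ are exactly $vt,wt$, and
neither is central. If $T\ne T'$, then $X\not\sim Y$ leaves only the matching
$\{XT',YT\}$, which supplies the central common neighbour $XY$. Hence $T=T'$.
The common neighbours are now $VT,WT$, so $r(t)=R(T)$.

At greater distance, $t$ has a neighbour $s$ with $r(s)=R(S)$ for some $S$.
The configurations $vt,wt$ lie outside $r(s)$, and the edges between $r(t)$
and $r(s)$ form a perfect matching. Since $V,W$ are twins, a configuration
containing both or neither of them is adjacent to both or neither of $VS,WS$.
It follows that $r(t)=\{VT,WT'\}$ with $T,T'\notin\{V,W\}$. Here $T$ is
adjacent to neither $V$ nor $W$: otherwise the preceding paragraph, with $G,H$
exchanged, would give $R(T)=r(t')$ with $t'\sim v$, although $r(t')$ and
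$r(t)$ are disjoint. If $T\ne T'$, the common neighbour $xt$ of $vt,wt$
therefore forces $V\sim W$, by Lemma~\ref{lem:cn}(b). Then \eqref{eq:chord}
gives $vt\sim wt$, which is impossible for disjoint $H$-labels. Hence $T=T'$,
and the claim follows.

The map $t\mapsto T$ is injective, and so is bijective, because
$F_2(G_0)=F_2(H_0)$ forces equal orders. Distinct vertices $s,t$ are adjacent
exactly when $F$ has an edge between $r(s)$ and $r(t)$, and the same holds in
$H$. By the claim, Step~2 and \eqref{eq:chord}, the extension $v\mapsto V$,
$w\mapsto W$ is an isomorphism $G_0\to H_0$.
\end{proof}

Incompatible labellings exist at every order at least four. In $K_{2,m}$ with
$m\ge2$, let $\{v,w\}$ be one part and let $y$ lie in the other. Transposing
$vy$ and $wy$ is an automorphism of $F_2(K_{2,m})$, a special case of the
switches in \cite{twincuts}, and it produces the pattern~\eqref{eq:six}.

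\section{Completion of the proof}\label{sec:completion}
The next statement contains both reconstruction for connected roots and
Cartesian primality of their two-token graphs.

\begin{proposition}\label{prop:connected}
Let $G$ be connected of order at least three, and let $H$ have no isolated
vertices. Every component $F$ of $F_2(H)$ isomorphic to $F_2(G)$ equals
$F_2(H_0)$ for a component $H_0\cong G$ of $H$.
\end{proposition}
\begin{proof}
Identify $F$ with $F_2(G)$. By Proposition~\ref{prop:twins}, we may assume
that the labellings are compatible. Since $E_G\ne\varnothing$,
Proposition~\ref{prop:edges} gives $E_H\ne\varnothing$. Thus $F=F_2(H_0)$, and
$H_0$ has the same order as $G$. If $E_G=E_H$, compatibility says that the
identity on this set is an isomorphism $L(G)\to L(H_0)$. As the orders agree,
Theorem~\ref{thm:whitney} gives $G\cong H_0$.

If $E_G\ne E_H$, both graphs have order four, and both have $|E(F)|/2$ edges.
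Among the six connected graphs of order four, the number of edges fails to
separate only two pairs. One is $P_4,K_{1,3}$, where $F_2(P_4)$ has a vertex
of degree one and $F_2(K_{1,3})\cong C_6$. The other is $C_4$ and the triangle
with a pendant edge, where $F_2(C_4)\cong K_{2,4}$ and the second token graph
contains a triangle. Hence $G\cong H_0$.
\end{proof}

We pass to arbitrary roots by the count of Luo and Hu
\cite[Section~6]{luohu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We recover from $F_2(G)$ the number $\mu(\Gamma)$ of components of $G$
isomorphic to each connected graph $\Gamma$. The order of $F_2(G)$ gives that
of $G$. Since $G$ has at least three vertices, it is edgeless exactly when
$F_2(G)$ is. We may therefore suppose that $G$ has $c$ components, of which
$\iota<c$ are isolated vertices. By Lemma~\ref{lem:components}, $F_2(G)$ has
$\binom{c+1}2-\iota$ components. This number exceeds $\binom c2$ and is at
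most $\binom{c+1}2$, so it determines $c$ and $\iota=\mu(K_1)$.

Let $\Gamma$ have order $k\ge3$. Apply Proposition~\ref{prop:connected} to
$\Gamma$ and the graph obtained from $G$ by deleting its isolated vertices.
Among the components of $F_2(G)$ with no token on an isolated vertex, exactly
$\mu(\Gamma)$ are isomorphic to $F_2(\Gamma)$. The remaining components are
single vertices and $\iota$ copies of each nontrivial component of $G$. Hence
the number of components of $F_2(G)$ isomorphic to $F_2(\Gamma)$ is
\[
 \mu(\Gamma)+\iota\,\mu(F_2(\Gamma)).
\]
For $k\ge4$, the graph $F_2(\Gamma)$ has more vertices than $\Gamma$. As $\mu$
vanishes on graphs larger than $G$, these numbers determine $\mu(\Gamma)$ by
downward induction on $k$. For $k=3$, taking complements of pairs gives
$F_2(\Gamma)\cong\Gamma$, and the number is $(1+\iota)\mu(\Gamma)$. Finally,
$\mu(K_2)$ is $c$ minus the sum of all the other multiplicities.
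\end{proof}

\end{document}
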